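\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, mathtools, geometry, enumitem, mathrsfs, hyperref}
\usepackage[T1]{fontenc}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bwed}{{\textstyle\bigwedge}}
\newcommand{\git}{/\!/}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
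\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Semi-rigid stable sheaves without formality]{Semi-rigid stable sheaves: an optimal criterion for all multiples, without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bottini and Carini characterised, in terms of the Yoneda pairing, the unobstructed stable sheaves $\sF$ with formal derived endomorphism algebra for which $\sF\oplus\sF$ has no stable deformations. We give a criterion for every multiple $\sF^{\oplus n}$, sufficient without formality and necessary with it. We show that it is the weakest sufficient condition on the pairing, and that smoothness of the deformation space cannot be omitted. Whether the criterion holds for all $n$ at once is undecidable.
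\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth complex polarised variety $(X,h)$ and a stable sheaf $\sF$ with Mukai vector $\vv$. We study the direct-sum morphism between moduli spaces of semistable sheaves
\[
\sigma_n\colon \Sym^n M_{\vv}(X,h)\to M_{n\vv}(X,h)
\]
near the point $[\sF^{\oplus n}]$. Call $\sF$ \emph{$n$-semi-rigid} if the image of $\sigma_n$ contains a neighbourhood of this point. Say that $\sF^{\oplus m}$ \emph{has stable deformations} if $[\sF^{\oplus m}]$ lies in the closure of the stable locus. Then $\sF$ is $n$-semi-rigid exactly when no $\sF^{\oplus m}$ with $2\le m\le n$ has stable deformations (Lemma \ref{lem:JH}).

Put $V\coloneqq\Ext^1(\sF,\sF)$. When the deformation space $\Def_{\sF}$ is smooth, the Yoneda product on $V$ is alternating, and we write
\[
\Upsilon_{\sF}\colon \bwed^2V\to\Ext^2(\sF,\sF),\qquad K\coloneqq\ker(\Upsilon_{\sF}).
\]
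Call $\sF$ \emph{formal} if the differential graded algebra $\RHom^*(\sF,\sF)$ is formal. The case $n=2$ of our definition is the semi-rigidity of Bottini and Carini. Their main theorem says that a formal sheaf with $\Def_{\sF}$ smooth is $2$-semi-rigid if and only if $K$ has no element of rank two \cite[Thm.~4.2]{BC}. For such a semi-rigid sheaf and $n\ge3$, they show that direct sums fill an irreducible component. They exclude other components through $[\sF^{\oplus n}]$ when $K=0$.

We treat every $n$, and we remove formality from the sufficiency of the criterion. The statement involves the \emph{holonomy Lie algebra}
\[
\hh_{\sF}=\hh(V,K)\coloneqq \operatorname{Lie}(V^*)/(K^\perp),
\]
the quotient of the free Lie algebra on $V^*$ by the quadratic relations $K^\perp\subseteq\bwed^2V^*$.

\begin{theoremx}\label{A}
Let $\sF$ be a stable sheaf with $\Def_{\sF}$ smooth, and let $n\ge2$. Consider the conditions:
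\begin{enumerate}[label={\upshape(\alph*)}]
\item $K$ has no non-zero element of rank at most $2n-2$.
\item $\hh_{\sF}$ has no irreducible representation of dimension $m$ with $2\le m\le n$.
\item $\sF$ is $n$-semi-rigid.
\end{enumerate}
Then $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$. If $n=2$, then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}$. If $\sF$ is formal, then $\mathrm{(b)}\Leftrightarrow\mathrm{(c)}$.
\end{theoremx}

The last assertion follows directly from the quadratic local model used in \cite{BC}. The main point is $\mathrm{(b)}\Rightarrow\mathrm{(c)}$ in the presence of arbitrary higher products. Passing to the tangent cone is not enough, since a family of stable sheaves could be tangent to the locus of direct sums.

\subsection*{Optimality}
Our second result shows that the hypotheses and the bound in Theorem \ref{A} are the right ones.

\begin{theoremx}\label{B}
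There are slope-stable bundles of rank three on smooth projective rational varieties with each of the following properties. In \textup{(i)} and \textup{(ii)}, the space $V\neq0$ and the subspace $K\subseteq\bwed^2V$ may be prescribed arbitrarily.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Def_{\sF}$ is smooth, $\ker(\Upsilon_{\sF})=K$, and $\sF$ is formal.
\item $\Def_{\sF}$ is smooth, $\ker(\Upsilon_{\sF})=K$, and $\sF$ is $n$-semi-rigid for all $n$.
\item For a given $n\ge3$: $\Def_{\sF}$ is smooth, $\sF$ is formal, the least rank of a non-zero element of $K$ is $2n-2$, and $\sF$ is $(n-1)$-semi-rigid but not $n$-semi-rigid.
\item The Yoneda product on $V$ is alternating and injective on $\bwed^2V$, but $\sF^{\oplus n}$ has stable deformations for all $n\geq 2$.
\end{enumerate}
\end{theoremx}

By Theorem \ref{A} and (i), \emph{all unobstructed stable sheaves with a given pair $(V,K)$ are $n$-semi-rigid if and only if $(V,K)$ satisfies} (b). By (ii), the implication $\mathrm{(c)}\Rightarrow\mathrm{(b)}$ needs formality. By (iv), the implication $\mathrm{(b)}\Rightarrow\mathrm{(c)}$ needs smoothness. By (iii), the bound $2n-2$ is sharp, and the additional components left open in \cite{BC} can first appear at any $n\geq 3$.

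\subsection*{All multiples at once}
For fixed $n$, condition (b) can be checked by elimination. One would like a finite test, like the absence of decomposable elements, which covers all $n$ together. There is none, even for formal sheaves.

\begin{theoremx}\label{C}
For every recursively enumerable set $S\subseteq\mathbb N$ there are an integer $d$ and a computable sequence of subspaces $K_k\subseteq\bwed^2\mathbb Q^d$ with the following property. A formal stable sheaf with smooth deformation space and $(V,K)\cong(\CC^d,K_k\otimes\CC)$ is $n$-semi-rigid for all $n$ if and only if $k\notin S$.
\end{theoremx}

Such sheaves exist by Theorem \ref{B}. Taking $S$ non-recursive, we see that no algorithm decides from $\Upsilon_{\sF}$ whether some $\sF^{\oplus n}$ with $n\geq2$ has stable deformations. In particular, the first such $n$ is not bounded in terms of $\dim\Ext^1(\sF,\sF)$.

\subsection*{The split component}
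We also remove formality from the results of \cite{BC} on the locus of direct sums. For formal sheaves we determine exactly when this locus is a component, and when $\sigma_2$ is locally an isomorphism of schemes (Propositions \ref{prop:component} and \ref{prop:iso}). As an application, $\sigma_n$ is a local isomorphism at topologically trivial line bundles on the Fano surfaces of smooth hyperplane sections of \emph{any} smooth cubic fourfold (Corollary \ref{cor:cubic}). At these points this confirms the expectation of \cite[Rem.~5.10]{BC}.

\subsection*{Earlier work}
Our local model is due to Toda \cite{Toda}. Holonomy Lie algebras go back to K.-T.~Chen; their relation to flat connections, and to resonance in the case of $\mathfrak{sl}_2$, is studied in \cite{MPPS}. Lemma \ref{lem:split} is a non-linear relative of the tangent cone inclusion for jump loci \cite{Libgober}. The use of projective bundles in Section \ref{sec:bundles} follows Orlov \cite{Orlov}; we have to arrange stability and formality in addition. Section \ref{sec:all} adapts twisted homogeneous coordinate rings \cite{AV}, the relation between their ideals and invariant subschemes \cite{AS}, and Steinberg presentations \cite{KL,KM}. Other undecidable problems for graded algebras were found by Anick \cite{Anick}.

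\subsection*{Outline}
Section \ref{sec:local} sets up the local model. Theorem \ref{A} is proved in Section \ref{sec:criterion}, and Section \ref{sec:split} treats the split component. Theorems \ref{B} and \ref{C} are proved in Sections \ref{sec:bundles} and \ref{sec:all}. Section \ref{sec:examples} contains examples and the application to cubic fourfolds.

\section{Local structure of \texorpdfstring{$M_{n\vv}(X,h)$}{the moduli space}}\label{sec:local}

We use the analytic topology and abbreviate $M_{n\vv}(X,h)$ to $M_{n\vv}$. The \emph{length} of a polystable sheaf, or of a semisimple representation, is its number of stable, or irreducible, summands.

\begin{lemma}\label{lem:JH}
Near $[\sF^{\oplus n}]$, the image of $\sigma_n$ consists of the points of length $n$. Moreover, $\sF$ is $n$-semi-rigid if and only if no $\sF^{\oplus m}$ with $2\le m\le n$ has stable deformations.
\end{lemma}

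\begin{proof}
Let $\sG_k$ be polystable sheaves tending to $[\sF^{\oplus n}]$. By boundedness, their stable summands have finitely many Mukai vectors. As the moduli spaces are projective, after passing to a subsequence we have $\sG_k=\bigoplus_{i=1}^r\sG_{k,i}$, where each $(\sG_{k,i})_k$ is a convergent sequence of stable sheaves. By uniqueness of Jordan--H\"older factors the limits are $[\sF^{\oplus n_i}]$, with $\sum n_i=n$. So $\sG_{k,i}$ has Mukai vector $n_i\vv$, and $[\sG_k]$ is in the image of $\sigma_n$ exactly when all $n_i=1$. This proves the first assertion and the ``if'' part of the second. For the converse, add $\sF^{\oplus(n-m)}$ to stable deformations of $\sF^{\oplus m}$.
\end{proof}

Choose a basis $e_1,\dots,e_d$ of $V$. An element $\alpha=\sum e_i\otimes A_i\in V\otimes\gl_n$ is both a $d$-tuple of matrices and a matrix with entries in $V$. The products $m_k\colon V^{\otimes k}\to\Ext^2(\sF,\sF)$ of a minimal $A_\infty$-model of $\RHom^*(\sF,\sF)$ form a non-commutative power series
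\[
\kappa=\sum_{k\ge2}m_k\in\Ext^2(\sF,\sF)\otimes\widehat T(V^*).
\]
It can be evaluated on tuples of matrices, and its quadratic term is $\mu(\alpha)\coloneqq\alpha\cup\alpha$.

\begin{theorem}[{\cite[Thms.~1.1 and 3.2]{Toda}}]\label{thm:Toda}
The minimal model can be chosen so that the following holds for every $n$. The series $\kappa$ converges on the preimage of a neighbourhood of $0$ in $(V\otimes\gl_n)\git\GL_n$. If $Z_n$ is its zero locus there, then $[Z_n/\GL_n]\to Z_n\git\GL_n$ is isomorphic to the morphism from the moduli stack to $M_{n\vv}$ over a neighbourhood of $[\sF^{\oplus n}]$, with $0$ corresponding to $\sF^{\oplus n}$.
\end{theorem}

Polystable sheaves correspond to semisimple tuples. The correspondence preserves length, because on both sides the length is the rank of the automorphism group. In particular, stable sheaves correspond to irreducible tuples.

Taking $n=1$, we see that $\Def_{\sF}$ is smooth if and only if $\kappa$ vanishes identically on $V=V\otimes\gl_1$ near $0$. In that case the Yoneda product is alternating, and the solutions of $\mu(\alpha)=0$ in $V\otimes\gl_n$ are the representations of $\hh_{\sF}$ on $\CC^n$.

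Call $\alpha$ \emph{balanced} if $\sum[A_i,A_i^*]=0$. We use the following facts from Kempf--Ness theory \cite{King,Neeman}. Balanced tuples are semisimple. The map from the set of balanced tuples to $(V\otimes\gl_n)\git\GL_n$ is proper and surjective, and its fibres are the $\mathrm U(n)$-orbits. Hence $\sF^{\oplus n}$ has stable deformations if and only if $0$ is a limit of irreducible points of $Z_n$, and these can be taken balanced.

The quotient $\widehat A_{\sF}$ of $\widehat T(V^*)$ by the closed ideal generated by the components of $\kappa$ is the \emph{non-commutative deformation algebra} of $\sF$ \cite{Segal}, \cite[\S6]{Toda}. Its abelianisation is the ring of $\Def_{\sF}$. If $\mathfrak m$ is its maximal ideal, then $V=(\mathfrak m/\mathfrak m^2)^*$, and the kernel of the Yoneda product on $V\otimes V$ is $(\mathfrak m^2/\mathfrak m^3)^*$. The algebra $\widehat A_{\sF}$ is the degree zero cohomology of the dual bar construction, which is invariant under quasi-isomorphisms. So if $\RHom^*(\sF,\sF)$ is quasi-isomorphic to a finite-dimensional differential graded algebra $(D,\partial)$ with $D=\CC\oplus D^1\oplus D^2\oplus\cdots$, then $\widehat A_{\sF}$ is the completion of
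\begin{equation}\label{eq:MC}
T\bigl((D^1)^*\bigr)\big/\bigl(\text{components of }\partial a+a\cdot a\bigr),
\end{equation}
where $a\in D^1\otimes(D^1)^*$ is the tautological element.

\begin{lemma}\label{lem:algebra}
Let $A$ be a finitely presented augmented algebra with completion $\widehat A_{\sF}$. Then $\sF^{\oplus n}$ has stable deformations if and only if the trivial representation of $A$ on $\CC^n$ is a limit of irreducible representations.
\end{lemma}

\begin{proof}
Both conditions are equivalent to the existence of a homomorphism $\widehat A_{\sF}\to \mathrm{Mat}_n(\CC[[t]])$ which sends $\mathfrak m$ to multiples of $t$ and whose image spans $\mathrm{Mat}_n(\CC(\!(t)\!))$. Indeed, in $Z_n$ and in the representation scheme of $A$, the reducible locus is cut out by the polynomials expressing that words in the matrices fail to span the matrix algebra. If the origin is a limit of irreducible points, curve selection gives an arc as required. Otherwise these polynomials are nilpotent in the local ring at the origin, so they vanish on every formal arc.
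\end{proof}

\section{\texorpdfstring{$n$}{n}-semi-rigid stable sheaves}\label{sec:criterion}

In this section and the next, $\sF$ is stable and $\Def_{\sF}$ is smooth.

Smoothness allows us to rescale the equation $\kappa=0$ around any nearby scalar tuple. For small $p\in V$ we have $\kappa(p\otimes1)=0$. Since scalar matrices are central, the derivative of $\kappa$ at $p\otimes1$ in the direction $e\otimes B$ is $d_p(\kappa|_V)(e)\otimes B=0$. Therefore
\[
\Phi(p,t,\beta)\coloneqq t^{-2}\kappa(p\otimes1+t\beta)
\]
is holomorphic near $\{0\}\times\{0\}\times(V\otimes\gl_n)$, and $\Phi(0,0,\beta)=\mu(\beta)$.

Call $e\in V$ \emph{non-resonant} if $e\ne0$ and the kernel of $e\cup-$ on $V$ is $\CC e$. All non-zero vectors are non-resonant exactly when $K$ has no element of rank two.

\begin{lemma}\label{lem:split}
Let $\beta_0=\diag(b_1,\dots,b_n)$ with $b_i\in V$, and suppose that every non-zero difference $b_i-b_j$ is non-resonant. If $\Phi(p,t,\beta)=0$ and $(p,t,\beta)$ is close enough to $(0,0,\beta_0)$, then $\beta$ is conjugate to a tuple preserving each joint eigenspace of $\beta_0$.
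\end{lemma}

\begin{proof}
Write $\gl_n=\mathfrak l\oplus\mathfrak n$, where $\mathfrak l$ is spanned by the matrix units $E_{ij}$ with $b_i=b_j$ and $\mathfrak n$ by the others. Choose $\ell\in V^*$ which vanishes on no non-zero difference $b_i-b_j$. The conjugation map $\GL_n\times\mathfrak l\to\gl_n$ is a submersion at $(1,\ell(\beta_0))$. After conjugating $\beta$ by a matrix close to $1$, we may thus assume $\ell(\beta)\in\mathfrak l$. In other words,
\[
\beta=\delta+\nu,\qquad \delta\in V\otimes\mathfrak l,\quad \nu\in\ker(\ell)\otimes\mathfrak n.
\]
Let $\Psi(p,t,\delta,\nu)$ be the $\mathfrak n$-component of $\Phi(p,t,\delta+\nu)$. It vanishes identically for $\nu=0$, because $\mathfrak l$ is a unital associative subalgebra. Hence $\Psi=L(p,t,\delta,\nu)\,\nu$ for a holomorphic family of linear maps
\[
L(p,t,\delta,\nu)\colon\ker(\ell)\otimes\mathfrak n\to\Ext^2(\sF,\sF)\otimes\mathfrak n.
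\]
At $(0,0,\beta_0,0)$ this map sends $\nu$ to $\beta_0\cup\nu+\nu\cup\beta_0$, whose entries are $(b_i-b_j)\cup\nu_{ij}$. It is injective, since for $b_i\neq b_j$ the difference is non-resonant and does not lie in $\ker(\ell)$. So $L$ is injective at all nearby points, and $\Psi=0$ forces $\nu=0$.
\end{proof}

\begin{theorem}[Thm.~\ref{A}, $\mathrm{(b)}\Rightarrow\mathrm{(c)}$]\label{thm:main}
If $n\ge2$ and $\sF^{\oplus n}$ has stable deformations, then $\hh_{\sF}$ has an irreducible representation of some dimension $m$ with $2\le m\le n$.
\end{theorem}

\begin{proof}
If $0\ne e\wedge f\in K$, then $e\otimes E_{12}+f\otimes E_{21}$ is an irreducible representation of dimension two. We may therefore assume that all non-zero vectors are non-resonant.

Choose irreducible balanced tuples $\alpha_k\in Z_n$ tending to $0$. They are not scalar, so we can write
\[
\alpha_k=p_k\otimes1+t_k\beta_k,\qquad \beta_k\in V\otimes\mathfrak{sl}_n,\quad\|\beta_k\|=1,\quad t_k>0.
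\]
Then $(p_k,t_k)\to(0,0)$, each $\beta_k$ is irreducible and balanced, and $\Phi(p_k,t_k,\beta_k)=0$. A subsequence of $(\beta_k)$ converges to a non-zero traceless balanced tuple $\beta_0$ with $\mu(\beta_0)=0$. Thus $\beta_0$ is a semisimple representation of $\hh_{\sF}$.

Suppose all its irreducible summands have dimension one. After a fixed change of basis $\beta_0$ is diagonal. Being traceless and non-zero, it has at least two joint eigenspaces. By Lemma \ref{lem:split}, $\beta_k$ is then reducible for large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rank}
If $\hh(V,K)$ has an irreducible representation of dimension $m\ge2$, then $K$ has a non-zero element of rank at most $2m-2$.
\end{lemma}

\begin{proof}
Write the representation as $\alpha=(a_{ij})$ with $a_{ij}\in V$. The matrix $\alpha\wedge\alpha$ has entries in $K$. It is traceless, and it is non-zero because the matrices $A_i$ do not all commute. So it is not scalar, and in a suitable basis of $\CC^m$ its $(1,2)$ entry is non-zero. This entry is
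\[
(a_{11}-a_{22})\wedge a_{12}+\sum_{k=3}^m a_{1k}\wedge a_{k2},
\]
a sum of $m-1$ decomposable elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{lem:rank} gives $\mathrm{(a)}\Rightarrow\mathrm{(b)}$. Theorem \ref{thm:main} and Lemma \ref{lem:JH} give $\mathrm{(b)}\Rightarrow\mathrm{(c)}$. The first sentence of the proof of Theorem \ref{thm:main} gives $\mathrm{(b)}\Rightarrow\mathrm{(a)}$ for $n=2$.

If $\sF$ is formal, then by \eqref{eq:MC} the algebra $\widehat A_{\sF}$ is the completed enveloping algebra of $\hh_{\sF}$. The relations are homogeneous, so an irreducible representation $\alpha$ gives irreducible representations $t\alpha$ tending to $0$. By Lemma \ref{lem:algebra}, $\sF^{\oplus m}$ has stable deformations exactly when $\hh_{\sF}$ has an irreducible representation of dimension $m$.
\end{proof}

\section{The split component}\label{sec:split}

Let $M^\circ$ be the irreducible component of $M_{\vv}$ through the smooth point $[\sF]$, and put $\Sigma_n\coloneqq\sigma_n(\Sym^nM^\circ)$. In \cite[Thm.~4.4]{BC} it is shown that $\Sigma_n$ is a component if $\sF$ is formal and every non-zero vector is non-resonant. One such vector suffices.

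\begin{proposition}\label{prop:component}
Let $V\ne0$ and $n\ge2$. If $V$ contains a non-resonant vector, then $\Sigma_n$ is an irreducible component of $M_{n\vv}$. If $\sF$ is formal, the converse holds.
\end{proposition}

\begin{proof}
Let $e$ be non-resonant, put $\beta_0=\diag(e,2e,\dots,ne)$, and fix a small $t\ne0$. The tuple $t\beta_0$ lies in $Z_n$, and by Lemma \ref{lem:split} all nearby points of $Z_n$ are diagonalisable. As $t\beta_0$ is balanced, their images fill a neighbourhood of its image in $Z_n\git\GL_n$. By Lemma \ref{lem:JH}, the closed irreducible set $\Sigma_n$ contains a non-empty open subset of $M_{n\vv}$.

If $\sF$ is formal, we may use the local model $\mu^{-1}(0)$ \cite[Lem.~1.1]{BC}. Suppose no vector is non-resonant. Given $\diag(b_1,\dots,b_n)$ with $b_1\ne b_2$, choose $f$ with $0\ne(b_1-b_2)\wedge f\in K$. Adding $sf\otimes(E_{12}+E_{21})$ with $s\neq 0$ gives a semisimple solution of length $n-1$. Hence $\Sigma_n$ has empty interior near $[\sF^{\oplus n}]$, and it is not a component.
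\end{proof}

We turn to the scheme structure. Part (i) below is \cite[Prop.~4.7]{BC} without formality.

\begin{proposition}\label{prop:iso}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $K=0$, then $\sigma_n$ is an isomorphism over a neighbourhood of $[\sF^{\oplus n}]$ for all $n$.
\item If the product $\Sym^2K\to\bwed^4V$ is injective and $(K\otimes V)\cap\bwed^3V=0$ in $\bwed^2V\otimes V$, then $\sigma_2$ is an isomorphism over a neighbourhood of $[\sF^{\oplus2}]$. If $\sF$ is formal, the converse holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Under either set of hypotheses $\sF$ is $n$-semi-rigid by Theorem \ref{A}, with $n=2$ in (ii). So over a neighbourhood of $[\sF^{\oplus n}]$ the morphism $\sigma_n$ is finite and bijective, with reduced source. By Zariski's main theorem it suffices to show that $M_{n\vv}$ is normal at $[\sF^{\oplus n}]$. As in \cite{BC}, we use Vaccarino's theorem: the quotient by $\GL_n$ of the scheme of commuting tuples in $V\otimes\gl_n$ is the normal variety $V^n/\mathfrak S_n$ \cite[Thm.~3]{Vaccarino}.

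(i) By smoothness, the components of $\kappa$ lie in the closed commutator ideal of $\widehat T(V^*)$. This ideal is generated by $\bwed^2V^*$, which is spanned by their quadratic terms. By successive approximation they generate the same closed ideal. So $Z_n$ and the commuting scheme have the same completion at $0$, and we conclude by taking invariants.

(ii) Let $R=\CC[V\otimes\gl_2]^{\GL_2}$, and let $J\subseteq R$ be the ideal of $V^2/\mathfrak S_2$. The completed local ring of $M_{2\vv}$ is $\widehat R/I$, with $I\subseteq J\widehat R$ by smoothness. Equivariant polynomial maps $V\otimes\gl_2\to\gl_2$ are generated over $R$ by words in the $A_k$ \cite{Procesi}. By the Cayley--Hamilton identity, they are generated by $1$, the $A_k$ and the $[A_k,A_l]$. Applying the Reynolds operator, we find that $J$ is generated by
\[
\tr([A_i,A_j]A_k)\qquad\text{and}\qquad\tr([A_i,A_j][A_k,A_l]).
\]
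Up to constants, these are the triple products and the $2\times2$ Gram minors of the traceless parts of the $A_i$. They span copies of $\bwed^3V^*$ and $\Sym^2(\bwed^2V^*)/\bwed^4V^*$. These spaces generate $J$ minimally, as traceless tuples have no linear invariants.

The ideal $I$ contains the components of $\tr(\kappa(\alpha)A_k)$ and $\tr(\kappa(\alpha)[A_k,A_l])$. Their terms of degree three, respectively four, span the images of
\[
K^\perp\otimes V^*\to\bwed^3V^*,\qquad K^\perp\otimes\bwed^2V^*\to\Sym^2(\bwed^2V^*)/\bwed^4V^*.
\]
By duality, the hypotheses say exactly that both maps are onto. Then $I=J\widehat R$ by successive approximation, as required. Conversely, if $\sigma_2$ is a local isomorphism, then $\widehat R/I$ is a domain of dimension $2\dim V$, so $I=J\widehat R$. For formal $\sF$ we may replace $\kappa$ by $\mu$. Then $I$ is generated by the two images, and both maps must be onto.
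\end{proof}

\section{Stable bundles with prescribed deformations}\label{sec:bundles}

\begin{proposition}\label{prop:realise}
Let $A$ be a finitely presented augmented algebra. There is a slope-stable bundle $\sF$ of rank three on a smooth projective rational variety such that $\widehat A_{\sF}$ is the completion of $A$. If $A$ is defined by homogeneous quadratic relations, then $\sF$ can be taken formal.
\end{proposition}

\begin{proof}
\emph{Step 1: a triangular algebra.} After adding generators if necessary, we have $A=T((D^1)^*)/(R)$, where $D^1\neq0$ is finite-dimensional and $R\subseteq(D^1)^*\oplus((D^1)^*)^{\otimes2}$. Put $D^2\coloneqq R^*$. Dualising the inclusion of $R$ gives maps $\partial\colon D^1\to D^2$ and $D^1\otimes D^1\to D^2$ whose images together span $D^2$. They make $D=\CC\oplus D^1\oplus D^2$ a differential graded algebra for which \eqref{eq:MC} is $A$. For quadratic $A\neq\CC$ we can take $\partial=0$, and for $A=\CC$ the algebra $D$ is quasi-isomorphic to $\CC$. So it suffices to find $\sF$ with $\RHom^*(\sF,\sF)\simeq D$.

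Put $U\coloneqq D^1\oplus\CC z$ and $W\coloneqq D^2\oplus D^1z$. Define a surjective product $U\otimes U\to W$ by
\[
a\cdot b=ab,\quad a\cdot z=az,\quad z\cdot a=\partial a-az,\quad z\cdot z=0\qquad(a,b\in D^1).
\]
Consider the graded algebra
\[
\Lambda=\begin{pmatrix}\CC&U&W\\0&\CC&U\\0&0&\CC\end{pmatrix},
\]
with $U$ in degree one and $W$ in degree two. The element $\zeta=z(E_{12}+E_{23})$ has square zero. The assignments $1\mapsto1$, $a\mapsto a(E_{12}+E_{23})$ for $a\in D^1$, and $w\mapsto wE_{13}$ for $w\in D^2$, embed $D$ as a differential graded subalgebra of $(\Lambda,[\zeta,-])$. The quotient complex is the sum of the two isomorphisms
\[
\CC^3/\CC\to\CC zE_{12}\oplus\CC zE_{23},\qquad D^1E_{12}\to D^1zE_{13}.
\]
So the embedding is a quasi-isomorphism.

\emph{Step 2: three line bundles.} Let $u=\dim D^1$, $Y=\PP^1\times\PP^u$ and $N=\sO_Y(-2,1)$. Then $N^{-1}$ is acyclic, and the only cohomology of $N$ is $H^1(Y,N)$, which we identify with $U$. Let $J=\ker(U\otimes U\to W)$. The inclusion $J\subseteq U\otimes H^1(Y,N)$ defines an extension
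\[
0\to U\otimes N\to\sG\to J\otimes\sO_Y\to0.
\]
The long exact sequences give $\RHom(N,\sG)=U$ and $\RHom(\sO_Y,\sG)=W[-1]$. They also identify the composition $\Hom(N,\sG)\otimes H^1(N)\to H^1(\sG)$ with the product of Step 1.

Let $\pi\colon P\to Y$ be the projective bundle with $\pi_*\sO_P(1)=\sG$. Since $\sG$ has rank at least two, $\mathrm R\pi_*\sO_P(-1)=0$. On $X\coloneqq P\times\PP^1$ put
\[
\sL_1=\sO_P(1)\boxtimes\sO(-2),\qquad\sL_2=\pi^*N\boxtimes\sO,\qquad\sL_3=\sO_X.
\]
By the projection and K\"unneth formulas, the algebra with entries $\Ext^*(\sL_j,\sL_i)$ is $\Lambda$. A strictly unital minimal model of the differential graded category on the $\sL_i$ has no higher products, because there are no three composable morphisms of positive degree. Hence $\zeta$ defines a twisted complex \cite{BK}, whose convolution $\sF$ satisfies
\[
\RHom^*(\sF,\sF)\simeq(\Lambda,[\zeta,-])\simeq D.
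\]
It is a vector bundle with a filtration $0=\sF_0\subset\sF_1\subset\sF_2\subset\sF_3=\sF$ such that $\sF_i/\sF_{i-1}=\sL_i$. The extensions $\sF_2$ and $\sF_3/\sF_1$ have class $\pm z$, so they do not split.

\emph{Step 3: the polarisation.} Let $q=\dim P$ and $\xi=c_1(\sO_P(1))$. For ample classes $h_Y$ on $Y$, the number $N\cdot h_Y^u$ takes both signs. Taking $H=\xi+c\,\pi^*h_Y$ with $c\gg0$, we see that $\pi^*N\cdot H^{q-1}$ takes both signs on the ample cone of $P$. Choose a real ample class $H_0$ at which it vanishes, in the closure of the set where it is negative.

Let $\eta$ be the pull-back of the point class from the last factor of $X$. The degrees $l_i$ of $\sL_i$ with respect to $h=H+s\eta$ satisfy
\[
l_2-l_3=qs\,\pi^*N\cdot H^{q-1},\qquad l_1-l_2=qs\,(\xi-\pi^*N)\cdot H^{q-1}-2H^q.
\]
Since $\Hom(N,\sG)\ne0$, the class $\xi-\pi^*N$ is effective, and it is non-zero. So there is $s_0>0$ such that $l_1=l_2=l_3$ for $h_0=H_0+s_0\eta$. Decreasing $s$ slightly and then moving $H$, we find rational ample classes $h$ arbitrarily close to $h_0$ with $l_1<l_2<l_3$.

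Fix a rational ample class $h'$ with $h_0-h'$ ample. Comparison with $h'$ gives $\epsilon>0$ such that every non-zero effective divisor has $h$-degree at least $\epsilon$, for all $h$ near $h_0$. Choose $h$ as above with $l_3-l_1<\epsilon$. Then the slope $\bar l$ of $\sF$ satisfies $l_3-\epsilon<l_1<\bar l<l_3$.

Let $\sL\subset\sF$ be an invertible subsheaf, and take $i$ minimal with $\sL\subseteq\sF_i$. If the non-zero map $\sL\to\sL_i$ is not an isomorphism, then $\deg\sL\le l_i-\epsilon<\bar l$. If it is an isomorphism, then $i=1$ because the extensions do not split, and $\deg\sL=l_1<\bar l$. The same argument applies to $\sF^\vee$. As $\sF$ has rank three, it is slope-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We apply Proposition \ref{prop:realise} to suitable algebras. We read off $\Def_{\sF}$ and the kernel of the Yoneda product from $\widehat A_{\sF}$ as in Section \ref{sec:local}.

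(i) Take the enveloping algebra of $\hh(V,K)$. It is quadratic, with abelianisation $\CC[V]$.

(ii) Take the enveloping algebra of the nilpotent Lie algebra $\hh(V,K)/\hh(V,K)_{\ge3}$. It has the same abelianisation and the same quadratic relations as in (i). By Lie's theorem, all its finite-dimensional irreducible representations have dimension one. Now apply Lemmas \ref{lem:algebra} and \ref{lem:JH}.

(iii) Apply (i) with $V^*=\mathfrak{sl}_n$ and $K=\{\omega_H:H\in\mathfrak{sl}_n\}$, where $\omega_H(a,b)=\tr(H[a,b])$. The rank of $\omega_H$ is the dimension of the adjoint orbit of $H$, whose least non-zero value is $2n-2$. So condition (a) holds for $n-1$. On the other hand, $K^\perp$ is the kernel of the bracket, so $\hh(V,K)$ surjects onto $\mathfrak{sl}_n$ and (b) fails for $n$. Theorem \ref{A} gives the claim.

(iv) Take the algebra generated by $x,y,w$ and a central element $t$, with relations
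\[
[w,x]=2t^2x,\qquad[w,y]=-2t^2y,\qquad[x,y]=t^2w.
\]
The quadratic parts of all the relations span $\bwed^2V^*$, so the kernel of the Yoneda product on $V\otimes V$ is the space of symmetric tensors. Let $(x_0,y_0,w_0)$ be an irreducible $\mathfrak{sl}_2$-triple in $\gl_n$. Then $(t,x,y,w)\mapsto(s,s^2x_0,s^2y_0,s^2w_0)$ is an irreducible representation for $s\ne0$. Let $s\to0$ and apply Lemma \ref{lem:algebra}.
\end{proof}

\section{Semi-rigidity for all \texorpdfstring{$n$}{n}}\label{sec:all}

We encode a machine in a graph, the graph in a quadratic algebra, and the algebra in a holonomy Lie algebra. Homogeneous relations lead to counters with values in a projective variety. On $\PP^1$, adding one would fix the point at infinity and create unwanted representations, so we count on an elliptic curve.

\subsection*{Counter graphs}
Fix an elliptic curve $(\mathcal E,o)$ over $\mathbb Q$ with a rational point of infinite order, and identify $\mathbb Z$ with the subgroup generated by this point. A \emph{counter graph} with $c$ counters is a finite directed graph in which each edge $e$ carries a vector $v_e\in\mathbb Z^c$ and a subset $T_e\subseteq\{1,\dots,c\}$ of \emph{tested} counters. Put $\mathcal A=\mathcal E^c$. Let $\tau_e$ be translation by $v_e$ on $\mathcal A$, and let $\mathcal A_e\subseteq\mathcal A$ be the subvariety where the coordinates in $T_e$ are zero. A \emph{periodic run} is a closed path $e_1\cdots e_m$, $m\geq1$, together with points $y_j\in\mathcal A_{e_j}$ such that $y_{j+1}=\tau_{e_j}(y_j)$ for $j\in\mathbb Z/m$.

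\begin{lemma}\label{lem:machine}
Let $S\subseteq\mathbb N$ be recursively enumerable. There is a computable sequence of counter graphs $\Gamma_k$, differing only in the vector carried by one edge, such that $\Gamma_k$ has a periodic run if and only if $k\in S$.
\end{lemma}

\begin{proof}
There is a register machine which, started with registers $(k,0,\dots,0)$, halts exactly when $k\in S$ \cite{Minsky}. Each instruction either increments a register, or branches according to whether a register is zero, decrementing it if it is not. We may assume that there is one halting state, and that the machine empties its registers before halting.

Take a vertex for each state, a counter $x_i$ for each register, and an auxiliary counter $u$. An increment, and the zero branch of a test, are single edges. The non-zero branch from a state $q$ to a state $q'$ is a chain $q\to q_1\to q_2\to q'$ through two new vertices. Its first edge subtracts $1$ from $x_i$, its second tests $x_i$, and its third tests $u$. A loop at $q_1$ adds $(-1,1)$ to $(x_i,u)$, and a loop at $q_2$ adds $(1,-1)$. Starting from $x_i\in\mathbb Z$ and $u=0$, one can traverse this chain exactly when $x_i\ge1$, and the net effect is to decrement $x_i$.

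Add a return edge from the halting state to the initial state, which tests all the counters introduced so far and adds $k$ to $x_1$. Finally, add one more counter, the clock. Every edge constructed so far adds $1$ to the clock, and a new loop at the halting state subtracts $1$ from it.

A halting computation, followed by the right number of turns of this loop and the return edge, is a periodic run. Conversely, the vectors along a periodic run sum to zero. Because of the clock, the run uses the last loop and some other edge, so it uses the return edge. Just after that edge the registers are $(k,0,\dots,0)$ and $u=0$. From there the run follows the machine, and it reaches the halting state.
\end{proof}

\subsection*{A quadratic algebra}
Let $\sL=\sO_{\mathcal E}(4o)^{\boxtimes c}$ on $\mathcal A$. We recall a standard fact.

\begin{lemma}\label{lem:quadratic}
If $\sL_1,\dots,\sL_m$ are translates of $\sL$, then $\bigotimes H^0(\sL_i)\to H^0(\bigotimes\sL_i)$ is onto. Its kernel is spanned by the relations between two consecutive factors.
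\end{lemma}

\begin{proof}
By the K\"unneth formula we may assume $c=1$. For a line bundle $B$ of degree at least $4$, the kernel $M_B$ of $H^0(B)\otimes\sO\to B$ is semistable \cite[Thm.~1.2]{Butler}, of slope at least $-4/3$. Tensor products of semistable bundles are semistable, and on $\mathcal E$ those of positive slope have no $H^1$. Surjectivity follows from $H^1(M_B\otimes\sL_i)=0$. For the kernel, let $m\geq3$ and $B=\sL_3\otimes\dots\otimes\sL_m$. By induction on $m$, it suffices to show that
\[
H^0(M_{\sL_1}\otimes\sL_2)\otimes H^0(B)\to H^0(M_{\sL_1}\otimes\sL_2\otimes B)
\]
is onto. This follows from $H^1(M_{\sL_1}\otimes\sL_2\otimes M_B)=0$, the slope being at least $4/3$.
\end{proof}

Let $\Gamma$ be a counter graph. For a path $w=e_1\cdots e_m$ put
\[
\tau_w=\tau_{e_m}\circ\dots\circ\tau_{e_1},\qquad\sL_w=\sL\otimes\tau_{e_1}^*\sL\otimes\dots\otimes\tau_{e_1\cdots e_{m-1}}^*\sL.
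\]
Let $\widetilde C=\CC\oplus\bigoplus_wH^0(\sL_w)$, the sum being over paths of positive length. The product of $s\in H^0(\sL_w)$ and $s'\in H^0(\sL_{w'})$ is $s\otimes\tau_w^*s'$ if $ww'$ is a path, and zero otherwise. By Lemma \ref{lem:quadratic}, this algebra is quadratic for the grading by length. Let $C_\Gamma$ be its quotient by the ideal generated by the sections of $\sL_e$ vanishing on $\mathcal A_e$, for all edges $e$. These have degree one, so $C_\Gamma$ is again quadratic.

Call a finite-dimensional representation $\rho$ of a graded algebra $C=\CC\oplus C_+$ \emph{nilpotent} if $\rho(C_+)$ is a nilpotent algebra.

\begin{lemma}\label{lem:run}
The algebra $C_\Gamma$ has a non-nilpotent finite-dimensional representation if and only if $\Gamma$ has a periodic run.
\end{lemma}

\begin{proof}
Given a periodic run, trivialise $\sL$ at each $y_j$ and let $s\in H^0(\sL_e)$ act on $\CC^{\mathbb Z/m}$ by $\sum_{j:\,e_j=e}s(y_j)E_{j,j+1}$. This respects the linear and the quadratic relations. If $s_j\in H^0(\sL_{e_j})$ and $s_j(y_j)\ne0$, then $s_1\cdots s_m$ acts by a non-zero diagonal matrix.

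Conversely, let $\rho$ be non-nilpotent of dimension $r$, and regard it as a representation of $\widetilde C$. An algebra of traceless matrices is nilpotent. So there are a path $w$ and $s\in H^0(\sL_w)$ with $\tr\rho(s)\ne0$. As $s^2\ne0$, the path is closed. Put
\[
\tau=\tau_w,\qquad B_k=H^0(\sL_{w^k}),\qquad I_k=\ker(\rho|_{B_k}),
\]
and let $Q_k\subseteq\mathcal A$ be the base locus of $I_k$. From $I_kB_1+B_1I_k\subseteq I_{k+1}$ we get $Q_{k+1}\subseteq Q_k\cap\tau^{-1}Q_k$. Hence the $Q_k$ stabilise to a closed set $Q$ with $\tau(Q)\subseteq Q$. It is finite, because $I_k$ has codimension at most $r^2$, whereas $B_k$ separates any $k+1$ points.

Suppose $Q_k=\emptyset$ for some $k$. Then the Koszul complex of $I_k\otimes\sO\to\sL_{w^k}$ is exact. Tensor it with $(\tau^k)^*\sL_{w^l}$. For $l\gg0$ all its terms are sums of ample line bundles on an abelian variety, so they have no higher cohomology. Hence $I_kB_l=B_{k+l}$ and $\rho(s)^{k+l}=0$, a contradiction.

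Thus $Q$ is finite and non-empty, and it contains a point $y$ which is periodic under $\tau$. Write $w=e_1\cdots e_m$. The space $I_1$ contains all products $s_1\cdots s_m$ in which some $s_j$ vanishes on $\mathcal A_{e_j}$. As $\mathcal A_{e_j}$ is cut out by sections of $\sL$, it follows that $\tau_{e_1\cdots e_{j-1}}(Q_1)\subseteq\mathcal A_{e_j}$ for all $j$. The $\tau$-orbit of $y$ lies in $Q_1$, so it gives a periodic run along a power of $w$.
\end{proof}

\subsection*{A holonomy Lie algebra}
Let $C$ be a quadratic algebra with $C_1$ finite-dimensional. Let $V^*$ be the space of $5\times5$ matrices with entries in $C_1$ and zero diagonal. Define $K$ by
\begin{equation}\label{eq:K}
K^\perp=\ker\bigl([-,-]\colon\bwed^2V^*\to\mathrm{Mat}_5(C_2)\bigr).
\end{equation}

\begin{lemma}\label{lem:Steinberg}
The Lie algebra $\hh=\hh(V,K)$ has a finite-dimensional irreducible representation of dimension at least two if and only if $C$ has a non-nilpotent finite-dimensional representation.
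\end{lemma}

\begin{proof}
\emph{Step 1: Steinberg relations.} For $a\in C_1$ and $i\ne j$, write $e_{ij}(a)\in\hh_1$ for the generator $aE_{ij}$. We extend these to linear maps $e_{ij}\colon C_1^{\otimes m}\to\hh_m$ satisfying
\begin{align}
[e_{ij}(u),e_{kl}(v)]&=0&&(j\ne k,\ i\ne l),\label{eq:S1}\\
[e_{ip}(u),e_{pj}(v)]&=e_{ij}(uv)&&(i,p,j\text{ distinct}).\label{eq:S2}
\end{align}
We use induction on the total degree $m$ of the words $u,v$. For $m=2$, by \eqref{eq:K}, relation \eqref{eq:S1} holds and the left side of \eqref{eq:S2} is independent of $p$.

Let $m\ge3$. For \eqref{eq:S1} we may assume that $u=u'u''$ with both factors of positive degree. Choose $p\notin\{i,j,k,l\}$. Then $e_{ij}(u)=[e_{ip}(u'),e_{pj}(u'')]$, and both entries commute with $e_{kl}(v)$ by induction.

For \eqref{eq:S2}, fix $i\neq j$ and a word $w$ of length $m$. Let $f(p,s)$ be the left side when $w=uv$ and $u$ has length $s$. If $w=w_1w_2w_3$ and $i,j,p,q$ are distinct, then $e_{ip}(w_1)$ and $e_{qj}(w_3)$ commute, so
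\[
[e_{ip}(w_1),[e_{pq}(w_2),e_{qj}(w_3)]]=[[e_{ip}(w_1),e_{pq}(w_2)],e_{qj}(w_3)].
\]
Thus $f(p,s)=f(q,s')$ whenever $p\ne q$ and $s\ne s'$. There are three choices for $p$ and at least two for $s$, so $f$ is constant. Its value defines $e_{ij}(w)$.

By \eqref{eq:K} the maps $e_{ij}$ kill the quadratic relations of $C$. By \eqref{eq:S2} they therefore descend to $C_+$.

\emph{Step 2: a spanning set.} We claim that $\hh$ is spanned by the $e_{ij}(u)$ and the elements $h_{ij}(u,v)\coloneqq[e_{ij}(u),e_{ji}(v)]$. Their span contains all brackets $[e_{kl}(u),e_{ij}(v)]$, so it suffices to show that it contains $[e_{kl}(a),h_{ij}(u,v)]$. If $\{k,l\}\ne\{i,j\}$, this follows from the Jacobi identity and Step 1. The remaining case reduces to this one, by antisymmetry and the identities
\begin{align*}
h_{ij}(u'u'',v)&=h_{ip}(u',u''v)+h_{pj}(u'',vu'),\\
h_{ij}(b,b')&=h_{iq}(b,b')+h_{pj}(b,b')-h_{pq}(b,b')\qquad(b,b'\in C_1)
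\end{align*}
for distinct $i,j,p,q$. The first follows from the Jacobi identity, and the second from \eqref{eq:K}.

\emph{Step 3: representations.} Let $\varphi$ be a finite-dimensional irreducible representation of $\hh$ of dimension at least two. By \eqref{eq:S2},
\[
I=\{u\in C_+:\varphi(e_{ij}(u))=0\text{ for all }i\ne j\}
\]
is a two-sided ideal of $C$, of finite codimension. If $C_+^N\subseteq I$, then by Step 2 the map $\varphi$ kills $\hh_m$ for all $m\ge2N$. Its image is then nilpotent, contrary to Lie's theorem. So $C/I$ is a non-nilpotent representation of $C$.

Conversely, let $\rho$ be a non-nilpotent representation of $C$. It induces a representation of $\hh$ with $e_{ij}(u)\mapsto E_{ij}\otimes\rho(u)$. The algebra $\rho(C_+)$ contains a non-zero idempotent, so the image of $\hh$ contains a copy of $\mathfrak{sl}_5$. Hence some composition factor has dimension at least two.
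\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\Gamma_k$ from Lemma \ref{lem:machine}, and define $K_k$ by \eqref{eq:K} with $C=C_{\Gamma_k}$. The dimension $d=20\dim C_1$ does not depend on $k$. The product $C_1\otimes C_1\to C_2$ is computed over $\mathbb Q$ from the group law and Riemann--Roch spaces of $\mathcal E$, so the sequence $K_k$ is computable. By Lemmas \ref{lem:machine}, \ref{lem:run} and \ref{lem:Steinberg}, condition (b) holds for all $n$ exactly when $k\notin S$. Theorem \ref{A} completes the proof.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection*{Small deformation spaces}
The absence of decomposable elements in $K$ controls all $n$ when $\dim V\le4$, but not when $\dim V=5$.

\begin{example}
Let $\Def_{\sF}$ be smooth of dimension at most four, and suppose that $K$ has no element of rank two. Then either $K=0$, or $\dim V=4$ and $K$ is spanned by a symplectic form $\omega$ on $V^*$. In the second case $[x,y]=\omega(x,y)z$ for $x,y\in V^*$ and a fixed $z\in\hh_{\sF}$. The Jacobi identity for $x$ and a symplectic pair orthogonal to $x$ gives $[x,z]=0$. In both cases $\hh_{\sF}$ is nilpotent, so $\sF$ is $n$-semi-rigid for all $n$, whether or not it is formal.
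\end{example}

\begin{example}
Let $V^*$ be the space of traceless symmetric $3\times3$ matrices, and let $K$ consist of the forms $\tr(H[a,b])$ with $H\in\mathfrak{so}_3$. A non-zero $H$ has one-dimensional kernel on the irreducible module $V^*$, so all non-zero elements of $K$ have rank four. The inclusion $V^*\subset\gl_3$ is an irreducible representation of $\hh(V,K)$. Theorem \ref{B}(i) thus gives a $2$-semi-rigid bundle with $\dim V=5$ for which $\sF^{\oplus3}$ has stable deformations. By Proposition \ref{prop:component}, $M_{3\vv}$ has at least two irreducible components through $[\sF^{\oplus3}]$.
\end{example}

\subsection*{Varieties of lines}
Let $X$ be the variety of lines on a smooth cubic fourfold $Y$. Let $i\colon Z\hookrightarrow X$ be the Lagrangian surface of lines on a smooth hyperplane section. In \cite[Thm.~5.9]{BC} the following statement is obtained for those cubics for which a certain derived equivalence provides formality.

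\begin{corollary}\label{cor:cubic}
For every smooth cubic fourfold $Y$, every $\sL\in\Pic^0(Z)$ and every $n\ge2$, the morphism $\sigma_n$ is an isomorphism over a neighbourhood of $[(i_*\sL)^{\oplus n}]$.
\end{corollary}

\begin{proof}
The sheaf $\sF=i_*\sL$ is stable. We recall the computation of its Yoneda pairing from \cite[\S5]{BC}, to make clear that formality plays no role. As $Z$ is Lagrangian, the multiplicative local-to-global spectral sequence reads
\[
E_2^{p,q}=H^p(Z,\Omega_Z^q)\Rightarrow\Ext^{p+q}(\sF,\sF).
\]
The surface $Z$ has irregularity five, and the cup product $\bwed^2H^1(Z,\CC)\to H^2(Z,\CC)$ is an isomorphism \cite{Collino}. So $\dim V\le10$. Varying the hyperplane and the line bundle gives a ten-dimensional family of pairwise non-isomorphic sheaves through $\sF$. Hence $\Def_{\sF}$ is smooth of dimension ten, and all differentials leaving total degree one vanish. The associated graded of $\Ext^2(\sF,\sF)$ therefore embeds in $H^2(Z,\CC)$, and that of $\Upsilon_{\sF}$ is the cup product. Thus $K=0$, and Proposition \ref{prop:iso}(i) applies.
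\end{proof}

\end{document}
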